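\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\tD}{\widetilde\Delta}

\title{Majority Dynamics on Assortative Sparse Stochastic Block Models:\\
A Short Proof of the Unanimity Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In majority dynamics on a resampled stochastic block model, a new graph is drawn
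before every update. Equal opinions are linked with probability $a\log N/N$ and
unequal ones with probability $b\log N/N$, where $a>b>1$. Dumitriu, Ju and Wang
showed that the initial majority takes over in constant, subpolynomial or
polynomial time, according to the size of a weighted advantage, and that their
polynomial exponent $I_0$ is optimal.

We give a short, self-contained proof of all four of their main theorems. One
Gaussian lower bound for the comparison of two Poisson variables replaces the
separate central, moderate-deviation and large-deviation estimates. One
supermartingale, followed for the whole trajectory, replaces the division into
phases and doubling blocks. The argument also improves the factors
$N^{\pm\varepsilon}$ in the polynomial regime to powers of $\log N$.
\end{abstract}

\noindent\textbf{Keywords:} Majority Dynamics; Stochastic Block Models;
Supermartingales.

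\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Majority dynamics} is a basic model of opinion exchange on a network
\cite{MT}. Each of $N$ vertices is blue or red. In one update, all vertices
simultaneously take the color held by more of their neighbors, and a tie leaves
the color unchanged. Let $B_t$ and $R_t$ be the numbers of blue and red vertices
after $t$ updates. The time of blue \emph{unanimity} is
\[
\tau:=\inf\{t\ge0:R_t=0\}.
\]
The all-blue configuration is absorbing, so $\tau\le t$ if and only if $R_t=0$.

On a fixed Erd\H{o}s--R\'enyi graph, a very small lead can decide the outcome.
See \cite{TV1,SS} for dense graphs and \cite{TV2,GS} for sparse ones. Wang, Wei
and Zhang \cite{WWZ} introduced a model in which the graph follows the opinions,
and studied it at constant edge densities.

\begin{definition}[Resampled block model]
Before each update, a new graph is drawn. Given the past, its edges are
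independent. A pair of vertices is an edge with probability $\alpha$ if their
current colors agree, and with probability $\beta$ if they differ.
\end{definition}

The colorings then form a time-homogeneous Markov chain, which we start from a
deterministic configuration. Our subject is the sparse case, treated by
Dumitriu, Ju and Wang \cite{DJW}. We work under their hypotheses throughout.

\begin{assumption}[Sparse assortative regime]
For fixed $a>b>1$, we have $\alpha=aL/N$ and $\beta=bL/N$, where $L:=\log N$.
\end{assumption}

\subsection{Main Results}

Following \cite{DJW}, define the unweighted and weighted advantages and the
initial exponent by
\[
\Delta_t:=B_t-R_t,\qquad \tD_t:=bB_t-aR_t,\qquad
I_0:=\max\Bigl\{\sqrt{aR_0/N}-\sqrt{bB_0/N},\,0\Bigr\}^2 .
\]
With $\Phi$ the standard normal distribution function, set
\[
r_*:=\Bigl(\frac{\sqrt{b(a+b-1)}-\sqrt a}{a+b}\Bigr)^2,\qquad
K_2:=\sqrt{\frac{2ab}{a+b}}\;\Phi^{-1}\Bigl(1-\frac{a+b}{b}\,r_*\Bigr).
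\]
The next four statements are the main theorems of \cite{DJW}, in forms at least
as strong as the originals (Remark~\ref{rem:compare}). Each holds for all
sufficiently large $N$.

\begin{theorem}[Constant time]\label{thm:const}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $\xi=\xi(a,b)>0$ such that, for every fixed $H$, if
$\tD_0\ge-HN/\sqrt L$, then $\P(\tau\le3)\ge1-2N^{-\xi}$.
\item For fixed $K>K_2$ there is $\xi=\xi(a,b,K)>0$ such that, if
$\tD_0\ge KN/\sqrt L$, then $\P(\tau\le2)\ge1-2N^{-\xi}$.
\item For fixed $0<r<r_*$ there is $\xi=\xi(a,b,r)>0$ such that, if
$\tD_0\ge[b-(a+b)r]N$, then $\P(\tau\le1)\ge1-N^{-\xi}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Subpolynomial time]\label{thm:sub}
There is $\xi=\xi(a,b)>0$ with the following property. If $h_N\to\infty$,
$h_N=o(\sqrt L)$ and $\tD_0\ge-h_NN/\sqrt L$, then
\[
\P\bigl(\tau\le\exp(h_N^2)\bigr)\ge1-2N^{-\xi}.
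\]
\end{theorem}

\begin{theorem}[Polynomial time]\label{thm:poly}
There are $c,C,\xi>0$, depending only on $a,b$, such that whenever $\Delta_0>0$,
\[
\P\bigl(\tau\le CL^{3/2}N^{I_0}\bigr)\ge1-\exp(-c\Delta_0^2L/N)-2N^{-\xi}.
\]
In particular, for every fixed $\varepsilon>0$ the same lower bound holds for
$\P(\tau\le\lceil N^{I_0+\varepsilon}\rceil)$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
There is $C=C(a,b)$ such that, if $1<B_0/R_0\le a/b$, then for every integer
$T\ge0$,
\[
\P(\tau\le T)\le CTLN^{-I_0}.
\]
In particular, $\P(\tau>\lfloor N^{I_0-\varepsilon}\rfloor)\ge1-N^{-\varepsilon/2}$
for every fixed $\varepsilon>0$.
\end{theorem}

\begin{remark}[Relation to the original statements]\label{rem:compare}
The failure bounds in \cite{DJW} are the ones above with further nonnegative
terms or larger prefactors, and our constants depend on no additional
parameters. The horizon there for Theorem~\ref{thm:sub} is
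$\lceil\exp(Ah_N^2)\rceil+3$ for some $A=A(a,b)$, and we obtain $A=1$. The lower
bound there assumes $B_0/R_0\le a/b-\kappa$ for a fixed $\kappa>0$. The remark
that closes Section~5 of \cite{DJW} raises the problem of removing the factor
$N^\varepsilon$ from the upper bound. Theorem~\ref{thm:poly} reduces it to
$CL^{3/2}$.
\end{remark}

\subsection{Method and Earlier Work}

The proof in \cite{DJW} estimates the probability that a vertex flips in three
ranges, using the Berry--Esseen theorem, an exponential change of measure and a
G\"artner--Ellis theorem. It then passes from a polynomial phase, divided into
doubling blocks with two exit estimates each, to a subpolynomial phase, and
finally to a constant-time phase. Two changes remove most of this work.

\paragraph{One flip estimate.}
Independent variables $U\sim\Poi(s^2)$ and $V\sim\Poi(t^2)$ satisfy
\[
\P(U\ge V)\ge\Phi\bigl(\sqrt2\,(s-t)\bigr)\qquad\text{for all }s,t\ge0.
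\]
This has the correct constant in the central window and the correct exponent in
the tail, so it serves in all three ranges. The inequality is not new. It comes
from the classical link between Poisson differences and the noncentral $\chi^2$
law \cite{Johnson}, together with a half-plane bound of the kind used for the
Marcum $Q$-function \cite{KL}. We include its short proof.

\paragraph{One supermartingale.}
We compensate $\Delta_t$ by a multiple of its own running sum. A single maximal
inequality then gives $\Delta_t>\frac12\Delta_0+\rho\sum_{s<t}\Delta_s$ at all
times until the red camp is small, for a suitable rate $\rho>0$. This forces
geometric growth and yields Theorems~\ref{thm:sub} and~\ref{thm:poly} together.
Exponential supermartingales are standard in drift analysis \cite{Hajek}, and
they are used block by block in \cite{DJW}. See \cite{DK,ShSh} for related
treatments of multiplicative drift.

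\medskip
Several ingredients are retained from \cite{DJW} and proved again here: the
termwise comparison of the two flip rates, the use of Finner's inequality
\cite{Finner}, the backward plan for Theorem~\ref{thm:const}, and the count of
flips for Theorem~\ref{thm:lower}. No result of \cite{DJW} is assumed.

\subsection{Notation}

Constants $c,C>0$ may vary between occurrences and depend only on $a,b$ unless
we say otherwise. We always take $N$ large, uniformly over the configurations
under consideration. Distributions named inside one probability denote
independent variables. Put
\[
\gamma:=\alpha-\beta,\qquad x_t:=\frac{R_t}{N},\qquad x_c:=\frac{b}{a+b},
\]
and for $0\le x\le1$ put
\[
g(x):=\sqrt{b(1-x)}-\sqrt{ax},\qquad I(x):=\max\{-g(x),0\}^2 .
\]
Then $I_0=I(x_0)$, and
\begin{equation}\label{eq:coords}
\frac{\Delta_t}{N}=1-2x_t,\qquad
\frac{\tD_t}{N}=(a+b)(x_c-x_t)=g(x_t)\Bigl(\sqrt{b(1-x_t)}+\sqrt{ax_t}\Bigr).
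\end{equation}
The function $g$ is strictly decreasing and $g(x_c)=0$. Also $g(r_*)=1$, because
$\sqrt{r_*}$ is the positive root of $b(1-s^2)=(1+\sqrt a\,s)^2$. Hence
$0<r_*<x_c<1/2$. The function $I$ is nondecreasing and at most $a$. It vanishes
on $[0,x_c]$ and is smooth on $[x_c,3/4]$, so it is Lipschitz on $[0,3/4]$.

\subsection{Organization}

Section~\ref{sec:one} states three estimates for a single update.
Section~\ref{sec:const} proves Theorem~\ref{thm:const},
Section~\ref{sec:growth} proves Theorems~\ref{thm:sub} and~\ref{thm:poly}, and
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. The appendices contain
the proofs of all the lemmas.

\section{One-Step Evolution of the Advantage}\label{sec:one}

When discussing one update, we condition on the current configuration, drop the
time index, and mark the updated quantities with a prime. For $R\ge1$, a given
red vertex turns blue with probability
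\[
p:=\P\bigl(\Bin(B,\beta)>\Bin(R-1,\alpha)\bigr).
\]
Let $\mu_+=Rp$ and $\mu_-$ be the expected numbers of red-to-blue and
blue-to-red flips. Both vanish when $R=0$. We have
\[
\E\Delta'=\Delta+2(\mu_+-\mu_-),\qquad \mu_++\mu_-\le N.
\]

The first two lemmas control the drift and the fluctuations. They are proved in
Appendix~\ref{app:one}.

\begin{lemma}[Flip ratio]\label{lem:ratio}
If $\Delta\ge0$, then $\mu_-\le e^{-\gamma\Delta}\mu_+$.
\end{lemma}

\begin{lemma}[Exponential moment]\label{lem:mgf}
For $0\le\lambda\le1/4$,
\[
\log\E e^{-\lambda(\Delta'-\Delta)}
\le-2\lambda(\mu_+-\mu_-)+8\lambda^2(\mu_++\mu_-).
\]
\end{lemma}

The third lemma, proved in Appendix~\ref{app:flip}, contains all that we need
about a single vertex.

\begin{lemma}[Flip probabilities]\label{lem:flip}
Suppose $R\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $p\le N^{-I(R/N)}$.
\item If $R/N\le x_c$, then each vertex is red after the update with probability
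at most $N^{-g(R/N)^2}$.
\item If $R/N\le x\le1/2$ and $m$ is an integer with $N/L\le m\le N/8$, then
\[
p\ge(1-e^{-\beta m})\,\Phi\Bigl(\sqrt{2L}\;g(x+2m/N)\Bigr)-e^{-\sqrt N}.
\]
\end{enumerate}
\end{lemma}

\section{Constant-Time Blue Unanimity}\label{sec:const}

We need one lemma for the last update and one for the updates before it. Both
are proved in Appendix~\ref{app:rest}. Define
\[
q(K):=\Phi\Bigl(-K\sqrt{\tfrac{a+b}{2ab}}\Bigr),
\]
so that $K>K_2$ is equivalent to $x_c\,q(K)<r_*$.

\begin{lemma}[Extinction]\label{lem:ext}
Let $0<r<r_*$ and $\xi:=g(r)^2-1>0$. If $R\le rN$, then $\P(R'>0)\le N^{-\xi}$.
\end{lemma}

\begin{lemma}[Reduction]\label{lem:red}
Fix $K\in\mathbb R$ and $r$ with $x_c\,q(K)<r<1$. There is $c=c(a,b,K,r)>0$ such
that, if $\tD\ge KN/\sqrt L$, then $\P(R'>rN)\le e^{-cN}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
By \eqref{eq:coords}, the hypothesis of (iii) says that $R_0\le rN$. So (iii) is
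Lemma~\ref{lem:ext}.

For (ii), choose $r$ with $x_c\,q(K)<r<r_*$. Apply Lemma~\ref{lem:red} to the
first update and Lemma~\ref{lem:ext} to the second. This gives
\begin{equation}\label{eq:two}
\P(\tau>2)\le e^{-cN}+N^{-\xi}\le2N^{-\xi},
\end{equation}
with $c,\xi>0$ depending only on $a,b,K$.

For (i), choose $r$ with $x_c\,q(-H)<r<x_c$. By Lemma~\ref{lem:red}, we have
$R_1\le rN$ except with probability $e^{-c_HN}$, where $c_H=c_H(a,b,H)>0$. In
that case, for large $N$,
\[
\tD_1\ge(a+b)(x_c-r)N\ge(K_2+1)N/\sqrt L .
\]
Now apply \eqref{eq:two} from time $1$ with $K=K_2+1$. We obtain
$\P(\tau>3)\le e^{-c_HN}+e^{-cN}+N^{-\xi}\le2N^{-\xi}$, and $\xi$ depends only
on $a,b$.
\end{proof}

\section{Subpolynomial- and Polynomial-Time Blue Unanimity}\label{sec:growth}

Throughout this section $\Delta_0>0$. A change of $N/L$ in the red camp changes
$N^{-I(R/N)}$ by at most a constant factor. This leads to the following uniform
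bound, proved in Appendix~\ref{app:rest}.

\begin{lemma}[Uniform flip bound]\label{lem:floor}
There is $c\in(0,1)$ such that, if $1\le R\le\min\{N/2,\,R_0+N/L\}$, then
\[
p\ge p_*:=\frac{cN^{-I_0}}{1+\sqrt{I_0L}} .
\]
\end{lemma}

\subsection{Geometric Growth of the Advantage}

\begin{proposition}\label{prop:growth}
There are $c,C,\xi>0$, depending only on $a,b$, such that with
\[
w:=\min\Bigl\{\frac{\Delta_0}{2},\frac NL\Bigr\},\qquad
T_*:=C\bigl(1+\sqrt{I_0L}\bigr)N^{I_0}\log\frac{2N}{\Delta_0},
\]
we have $\P(\tau>T_*)\le\exp(-cw^2L/N)+N^{-\xi}$.
\end{proposition}

\begin{proof}
Set
\[
r:=\frac{r_*}{2},\qquad \rho:=\frac{rp_*}{2},\qquad
\lambda:=\frac{1-e^{-\gamma w}}{16},\qquad
\sigma:=\inf\{t\ge0:R_t\le rN\text{ or }\Delta_t\le\Delta_0-w\}.
\]
Consider a configuration visited before time $\sigma$. It satisfies
$\Delta>\Delta_0-w\ge w$ and $rN<R\le\min\{N/2,R_0+N/L\}$, so
Lemma~\ref{lem:floor} gives $\mu_+\ge rNp_*$. Put $\theta:=1-e^{-\gamma\Delta}$.
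Then $\theta\ge16\lambda$. By concavity and $\gamma N\to\infty$, we also have
$\theta\ge(1-e^{-\gamma N})\Delta/N\ge\Delta/(2N)$.
Lemmas~\ref{lem:ratio} and~\ref{lem:mgf} now give
\[
\log\E e^{-\lambda(\Delta'-\Delta)}
\le-2\lambda\theta\mu_++16\lambda^2\mu_+
\le-\lambda\theta\mu_+
\le-\lambda\rho\Delta .
\]
Therefore the process
\[
M_t:=\exp\Bigl(-\lambda\Bigl[\Delta_t-\Delta_0-\rho\sum_{s<t}\Delta_s\Bigr]\Bigr),
\]
stopped at $\sigma$, is a nonnegative supermartingale with $M_0=1$. By the
maximal inequality for such processes (Ville's inequality),
$\P(\sup_tM_{t\wedge\sigma}\ge e^{\lambda w})\le e^{-\lambda w}$. Outside this
event,
\[
\Delta_t>\Delta_0-w+\rho\sum_{s<t}\Delta_s\qquad\text{for every integer }
0\le t\le\sigma,
\]
and induction on $t$ yields
\begin{equation}\label{eq:geom}
\Delta_t>(\Delta_0-w)(1+\rho)^t\qquad\text{for every integer }0\le t\le\sigma.
\end{equation}
Since $\Delta_t\le N$, $\Delta_0-w\ge\Delta_0/2$ and $\log(1+\rho)\ge\rho/2$,
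this forces
\[
\sigma\le\frac2\rho\log\frac{2N}{\Delta_0}\le T_*-1
\]
when $C$ is large enough. Taking $t=\sigma$ in \eqref{eq:geom} gives
$\Delta_\sigma>\Delta_0-w$, so the process stopped because $R_\sigma\le rN$.

By the strong Markov property and Lemma~\ref{lem:ext}, the event
$\{\sigma<\infty,\ R_\sigma\le rN,\ R_{\sigma+1}>0\}$ has probability at most
$N^{-\xi}$, where $\xi=g(r_*/2)^2-1$. Hence
$\P(\tau>T_*)\le e^{-\lambda w}+N^{-\xi}$. Finally, $\gamma w\le a-b$ implies
$\lambda\ge c\gamma w$, and so $\lambda w\ge cw^2L/N$.
\end{proof}

\subsection{Concluding the Proofs of the Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
By \eqref{eq:coords}, $x_0\le x_c+o(1)$, so $\Delta_0\ge cN$ and $w=N/L$. The
failure probability in Proposition~\ref{prop:growth} is thus at most
$e^{-cN/L}+N^{-\xi}\le2N^{-\xi}$. Since
$(\sqrt{b(1-x_0)}+\sqrt{ax_0})^2\ge b$, the last identity in \eqref{eq:coords}
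gives $I_0L\le h_N^2/b$. As $b>1$ and $h_N\to\infty$,
\[
T_*\le C(1+h_N)\exp(h_N^2/b)\le\exp(h_N^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Since $I_0\le a$ and $\Delta_0\ge1$, we have $T_*\le CL^{3/2}N^{I_0}$. If
$w=\Delta_0/2$, the first error term in Proposition~\ref{prop:growth} is
$\exp(-c\Delta_0^2L/(4N))$. If $w=N/L$, it is $e^{-cN/L}\le N^{-\xi}$. The last
assertion follows from $CL^{3/2}\le N^\varepsilon$.
\end{proof}

\section{Polynomial-Time Lower Bound}\label{sec:lower}

It is enough to bound the time that the red camp needs to lose $N/L$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The hypothesis says that $x_c\le x_0<1/2$. Let
$\zeta:=\inf\{t\ge0:R_t\le R_0-N/L\}$. For large $N$ we have $R_0>N/L$, so
$\zeta\le\tau$. At any time $t<\zeta$, Lemma~\ref{lem:flip}(a) and the
monotonicity and Lipschitz property of $I$ give
\[
p\le N^{-I(x_0-1/L)}\le CN^{-I_0}.
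\]
Let $S$ count the red-to-blue flips in the first $\zeta\wedge T$ updates.
Conditioning before each update shows that $\E S\le CTN^{1-I_0}$. If
$\zeta\le T$, then $S\ge N/L$. By Markov's inequality,
\[
\P(\tau\le T)\le\P(S\ge N/L)\le CTLN^{-I_0}.
\]
For $T=\lfloor N^{I_0-\varepsilon}\rfloor$, this is at most
$CLN^{-\varepsilon}\le N^{-\varepsilon/2}$.
\end{proof}

\section{Future Directions}

\paragraph{The logarithmic factor.}
Suppose that $\Delta_0\gg\sqrt{N/L}$ and $\tD_0\le0$. With high probability,
Theorems~\ref{thm:poly} and~\ref{thm:lower} place $\tau/N^{I_0}$ between
$L^{-1-o(1)}$ and $CL^{3/2}$. We have not tried to optimize these powers.
Finding the exact order would require following the change of $p$ along the
trajectory.

\paragraph{Smaller initial leads.}
When $\Delta_0$ has order $\sqrt{N/L}$, the failure bound in
Theorem~\ref{thm:poly} does not tend to zero. The limiting probability that blue
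wins on this scale is not determined here.

\appendix

\section{Flip Probability Estimates}\label{app:flip}

\subsection{Comparing Two Poisson Variables}

\begin{lemma}\label{lem:poi}
If $s,t\ge0$ and $U\sim\Poi(s^2)$, $V\sim\Poi(t^2)$ are independent, then
$\P(U\ge V)\ge\Phi(\sqrt2\,(s-t))$.
\end{lemma}

\begin{proof}
Let $Z_1,Z_2$ be independent centered normal variables of variance $1/2$, and
put $Q:=(s+Z_1)^2+Z_2^2$. For $z\ge0$, completing the square gives
\[
\E e^{-zQ}=\frac1{1+z}\exp\Bigl(-\frac{s^2z}{1+z}\Bigr)=\E(1+z)^{-(U+1)}.
\]
The right side is the Laplace transform of a sum of $U+1$ independent standard
exponentials. So $Q$ has the law of the $(U+1)$st point of a rate-one Poisson
process independent of $U$. That point exceeds $t^2$ exactly when $[0,t^2]$
contains at most $U$ points, and the number of points in $[0,t^2]$ has the law
of $V$. Therefore
\[
\P(U\ge V)=\P(Q>t^2)\ge\P(s+Z_1>t)=\Phi\bigl(\sqrt2\,(s-t)\bigr).\qedhere
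\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:flip}}

Let $X,Y$ be independent binomial variables with means $s^2\le t^2$. For
$z\ge1$,
\[
\P(X\ge Y)\le\E z^{X-Y}\le\exp\bigl(s^2(z-1)+t^2(z^{-1}-1)\bigr).
\]
Taking $z=t/s$, or $z\to\infty$ if $s=0$, gives the Chernoff bound
\begin{equation}\label{eq:chernoff}
\P(X\ge Y)\le e^{-(t-s)^2}.
\end{equation}
Note that $\sqrt{\beta B}-\sqrt{\alpha R}=\sqrt L\,g(R/N)$.

\medskip\noindent\emph{Part (a).}
We may assume that $g(R/N)<0$. Since $\Bin(R-1,\alpha)+1$ stochastically
dominates $\Bin(R,\alpha)$, we have
$p\le\P(\Bin(B,\beta)\ge\Bin(R,\alpha))$. Now apply \eqref{eq:chernoff}.

\medskip\noindent\emph{Part (b).}
A red vertex stays red with probability $\P(\Bin(R-1,\alpha)\ge\Bin(B,\beta))$.
A blue vertex turns red with probability
$\P(\Bin(R,\beta)\ge\Bin(B-1,\alpha)+1)$. By stochastic domination and
$\alpha>\beta$, both are at most $\P(\Bin(R,\alpha)\ge\Bin(B,\beta))$. Now apply
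\eqref{eq:chernoff}.

\medskip\noindent\emph{Part (c).}
Since $g$ is decreasing, we may take $x=R/N$. Fix a red vertex, and set aside
$m$ blue vertices to break ties. Let $X\sim\Bin(B-m,\beta)$ count its blue
neighbors outside this set, and let $Y\sim\Bin(R-1,\alpha)$ count its red
neighbors. Independently of $(X,Y)$, it has a neighbor in the set with
probability at least $1-e^{-\beta m}$. Hence
\begin{equation}\label{eq:tie}
p\ge(1-e^{-\beta m})\,\P(X\ge Y).
\end{equation}

Realize $X$ and $Y$ as partial sums of two independent infinite Bernoulli
sequences. Independently of these, take independent $J_1\sim\Poi(B-2m)$ and
$J_2\sim\Poi(R+2m)$. Let $U$ and $V$ be the sums of the first $J_1$ and $J_2$
terms of the respective sequences. By Poisson thinning, $U$ and $V$ are
independent Poisson variables with means $bL(1-y)$ and $aLy$, where
$y:=x+2m/N$.

If $|J_i-\E J_i|<m$ for $i=1,2$, then $U\le X$ and $V\ge Y$. Bernstein's bound
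for Poisson variables gives
\[
\P(|J_i-\E J_i|\ge m)\le2\exp\Bigl(-\frac{m^2}{2(\E J_i+m)}\Bigr)
\le2e^{-N/(2L^2)}\le\tfrac12e^{-\sqrt N}.
\]
So Lemma~\ref{lem:poi} yields
\[
\P(X\ge Y)\ge\P(U\ge V)-e^{-\sqrt N}
\ge\Phi\bigl(\sqrt{2L}\,g(y)\bigr)-e^{-\sqrt N}.
\]
Together with \eqref{eq:tie}, this proves (c).\qed

\section{Deferred Proofs in Section~\ref{sec:one}}\label{app:one}

\subsection{Proof of Lemma~\ref{lem:ratio}}

We may assume that $B\ge R\ge1$. Write $(n)_k=n(n-1)\cdots(n-k+1)$ and
\[
\omega_{k\ell}:=\frac1{k!\,\ell!}\Bigl(\frac\beta{1-\beta}\Bigr)^k
\Bigl(\frac\alpha{1-\alpha}\Bigr)^\ell .
\]
A vertex flips when it has $k$ neighbors of the other color and $\ell<k$ of its
own. Thus
\begin{align*}
\mu_+&=(1-\beta)^B(1-\alpha)^{R-1}\sum_{k>\ell\ge0}\omega_{k\ell}\,(B)_k(R)_{\ell+1},\\
\mu_-&=(1-\beta)^R(1-\alpha)^{B-1}\sum_{k>\ell\ge0}\omega_{k\ell}\,(R)_k(B)_{\ell+1}.
\end{align*}
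We claim that $(R)_k(B)_{\ell+1}\le(B)_k(R)_{\ell+1}$. If $k>R$, the left side
is zero. Otherwise, cancelling $(R)_{\ell+1}(B)_{\ell+1}$ leaves
$(R-\ell-1)_{k-\ell-1}\le(B-\ell-1)_{k-\ell-1}$, which holds because $R\le B$.
Hence
\[
\mu_-\le\Bigl(\frac{1-\alpha}{1-\beta}\Bigr)^{\Delta}\mu_+
\le(1-\gamma)^\Delta\mu_+\le e^{-\gamma\Delta}\mu_+ .
\]
\qed

\subsection{Proof of Lemma~\ref{lem:mgf}}

For each vertex $i$, let $f_i\ge0$ be a function of the edge indicators at $i$.
We use the following case of Finner's inequality \cite{Finner}:
\begin{equation}\label{eq:finner}
\E\prod_if_i\le\prod_i(\E f_i^2)^{1/2}.
\end{equation}
To prove it, let $\E_{ij}$ average over the indicator of one pair $\{i,j\}$.
Only $f_i$ and $f_j$ depend on that indicator, and by Cauchy--Schwarz
$\E_{ij}f_if_j\le(\E_{ij}f_i^2)^{1/2}(\E_{ij}f_j^2)^{1/2}$. Replace $f_i$ and
$f_j$ by the two factors on the right. This does not decrease the left side of
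\eqref{eq:finner}, preserves the right side, and removes the dependence on
$\{i,j\}$. After every pair has been treated, the functions are constant and
the two sides are equal.

Now let $f_i=e^{-2\lambda}$ if $i$ flips to blue, $f_i=e^{2\lambda}$ if it flips
to red, and $f_i=1$ otherwise. Then $\prod_if_i=e^{-\lambda(\Delta'-\Delta)}$.
Applying \eqref{eq:finner} and $1+y\le e^y$, we obtain
\[
\log\E e^{-\lambda(\Delta'-\Delta)}
\le\tfrac12\mu_+(e^{-4\lambda}-1)+\tfrac12\mu_-(e^{4\lambda}-1).
\]
The lemma follows from $e^y-1\le y+y^2$ for $|y|\le1$.\qed

\section{Deferred Proofs in Sections~\ref{sec:const} and~\ref{sec:growth}}
\label{app:rest}

\subsection{Proof of Lemma~\ref{lem:ext}}

The case $R=0$ is trivial. Otherwise $g(R/N)\ge g(r)>1$, so
Lemma~\ref{lem:flip}(b) and a union bound give
$\P(R'>0)\le N^{1-g(r)^2}$.\qed

\subsection{Proof of Lemma~\ref{lem:red}}

We may assume that $R\ge1$. By \eqref{eq:coords},
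\[
\frac RN\le x:=x_c-\frac{K}{(a+b)\sqrt L}.
\]
Take $m=\lceil N/L^{3/4}\rceil$, so that $\beta m\to\infty$ and
$m/N=o(L^{-1/2})$. Since $g(x_c)=0$ and $g'(x_c)=-(a+b)^{3/2}/(2\sqrt{ab})$,
\[
\sqrt{2L}\;g(x+2m/N)\longrightarrow K\sqrt{\frac{a+b}{2ab}} .
\]
So Lemma~\ref{lem:flip}(c) gives $1-p\le q(K)+o(1)$. Also
$\Delta\ge(1-2x)N\ge cN$, so Lemma~\ref{lem:ratio} gives
$\mu_-\le Ne^{-cL}=o(N)$. With $\delta:=(r-x_c\,q(K))/2$, it follows that for
large $N$,
\[
\E R'=R(1-p)+\mu_-\le\bigl(x_c\,q(K)+o(1)\bigr)N\le(r-\delta)N .
\]
Thus $R'>rN$ implies $\Delta'-\E\Delta'<-2\delta N$. Lemma~\ref{lem:mgf} gives
$\E e^{-\lambda(\Delta'-\E\Delta')}\le e^{8\lambda^2N}$. Markov's inequality
with $\lambda=\delta/8$ then yields $\P(R'>rN)\le e^{-\delta^2N/8}$.\qed

\subsection{Proof of Lemma~\ref{lem:floor}}

Apply Lemma~\ref{lem:flip}(c) with $x=R/N$ and $m=\lceil N/L\rceil$. Then
$1-e^{-\beta m}\ge1/2$ and $x+2m/N\le x_0+4/L\le3/4$. Hence
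\[
p\ge\tfrac12\Phi(-y)-e^{-\sqrt N},\qquad y:=\sqrt{2L\,I(x_0+4/L)} .
\]
The Lipschitz property of $I$ gives $y^2/2\le I_0L+C$. By the Mills bound
$\Phi(-y)\ge ce^{-y^2/2}/(1+y)$, valid for all $y\ge0$,
\[
p\ge\frac{cN^{-I_0}}{1+\sqrt{I_0L}}-e^{-\sqrt N}.
\]
Since $I_0\le a$, the last term is absorbed by halving $c$.\qed

\end{document}
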